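# The barrier criterion for the p-parabolic equation without solving the Dirichlet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björn, Björn, Gianazza and Parviainen proved that a boundary point is regular for the $p$-parabolic equation if and only if it has a barrier family, and if and only if it has a strong barrier family. We prove this from the definitions, for all $1<p<\infty$ at once. No existence, regularity or convergence theorem for the $p$-parabolic equation is quoted, and we never need to know that a Perron solution solves the equation. Only two general theorems are quoted, each used once: the Cauchy–Kovalevskaya theorem and the theorem on sums for semicontinuous functions.

## 1. The theorem

Let $n\ge1$, $1<p<\infty$ and $p'=p/(p-1)$. Let $\Theta\subset\mathbf R^{n+1}$ be bounded, open and nonempty. Points are written $z=(x,t)$. The gradient $\nabla$ and the Hessian $\nabla^2$ act on $x$, and "lsc" means lower semicontinuous. The definitions are those of [BBGP].

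A function $h$ is *$p$-parabolic* if it is continuous, $\nabla h\in L^p_{\rm loc}$, and
$$h_t=\Delta_ph:=\operatorname{div}(|\nabla h|^{p-2}\nabla h)$$
in the sense of distributions. A *box* $Q$ is a product of $n+1$ bounded open intervals. Its parabolic boundary $\partial_pQ$ is the union of its closed bottom and lateral faces.

A function $u$ on an open set $U$, with values in $(-\infty,\infty]$, is *superparabolic* if it is lsc, is finite on a dense set, and has the following property. Whenever $Q\Subset U$ is a box, $h\in C(\overline Q)$ is $p$-parabolic in $Q$, and $h\le u$ on $\partial_pQ$, we have $h\le u$ in $Q$.

For $f\in C(\partial\Theta)$, let $\mathcal U_f$ be the class of superparabolic functions in $\Theta$ that are bounded below and satisfy $\liminf_{z\to\xi}u(z)\ge f(\xi)$ for all $\xi\in\partial\Theta$. Put $\overline Hf=\inf_{u\in\mathcal U_f}u$. A point $\xi_0\in\partial\Theta$ is *regular* if $\overline Hf(z)\to f(\xi_0)$ as $z\to\xi_0$, for every such $f$.

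Functions $w_1,w_2,\dots:\Theta\to(0,\infty]$ form a *barrier family* at $\xi_0$ if

- **(a)** each $w_j$ is superparabolic;
- **(b)** for each $j$, $w_j(z)\to0$ as $z\to\xi_0$;
- **(c)** for each integer $k\ge1$ there is a $j$ with $\liminf_{z\to\xi}w_j(z)\ge k$ for all $\xi\in\partial\Theta$ with $|\xi-\xi_0|\ge1/k$.

The family is *strong* if in addition

- **(d)** each $w_j$ is continuous;
- **(e)** there is a nonnegative $d\in C(\overline\Theta)$, vanishing exactly at $\xi_0$, such that for each $k$ some $w_j$ satisfies $w_j\ge kd$ in $\Theta$.

**Theorem** ([BBGP, Theorem 3.3]). *For $\xi_0\in\partial\Theta$ the following are equivalent:*

1. *$\xi_0$ is regular;*
2. *there is a barrier family at $\xi_0$;*
3. *there is a strong barrier family at $\xi_0$.*

A single barrier does not suffice, either for $p<2$ [BBG] or for $p>2$ [AP1]. For recent work on the Wiener criterion and resolutivity, see [AP2].

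### Previous proofs

The proof in [BBGP] is a short deduction from two substantial results.

- **Comparison in arbitrary open sets** [BBGP, Theorems 2.4 and 2.6]. This uses solvability of the Dirichlet problem in cylinders with continuous data. It also uses [KKP, Lemma 4.1], which rests on the existence theory for the obstacle problem [KKS] and on a convergence theorem for weak supersolutions. For $p\le 2n/(n+2)$ these sources have to be re-examined, as [BBGP] explains.
- **Perron solutions are $p$-parabolic** (Kilpeläinen and Lindqvist [KL, Theorem 5.1]). This gives (a) and (d). It uses solvability in boxes, parabolic modification, and a compactness theorem based on the Hölder theory in [D].

Kurkinen [K] proved a version for viscosity solutions of a larger class of equations. He obtains comparison by doubling variables. His construction still uses solvability in cylinders, the Hölder estimates of [IJS], compactness and parabolic modification. To recover the statement above one also needs the equivalence theorem of [JLM].

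I know of no other proof. The recent papers [BB, AP1] quote the theorem from [BBGP].

### What is new

The contribution is the proof, which differs in three places.

1. **The barriers.** We take $w_j$ to be the least superparabolic majorant of the cone $j|z-\xi_0|$. Its existence is immediate from the definition, and (a), (c) and (e) hold by construction. In particular, (1)⇔(2) needs no regularity estimate at all.
2. **Comparison.** We test a superparabolic function against a local solution with a prescribed Taylor polynomial. This removes every boundary value problem from the proof.
3. **Continuity.** We compare $w_j$ with its own infimal convolution and use minimality. One chain-rule computation replaces the Hölder theory, parabolic modification and compactness.

The saving lies in removing the theory behind the two results above. The final deduction (2)⇒(1) is the classical one.

Several ideas are borrowed. The equivalence in Lemma 2 and Corollary 4 is essentially that of [JLM], and Lemma 3 is the standard doubling argument [OS, JLM, K]. All three are proved below. Section 4 combines Walsh's idea of comparing an envelope with its translates [W], the concave modulus of Ishii and Lions [IL], and reflection coupling [LR]. The passage from space to time continuity is a standard barrier argument, as in [IJS].

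### The two quoted results

**Cauchy–Kovalevskaya theorem** [J, Chapter 3]. Consider an equation $g_{x_nx_n}=F$, where $F$ depends on $\nabla g$ and the other second derivatives of $g$. Prescribe analytic values of $g$ and $g_{x_n}$ on $\{x_n=0\}$. If $F$ is analytic near the arguments that these data determine at $0$, there is an analytic solution near $0$.

We say that $\varphi$ *touches* $u$ at $z$ if $u-\varphi$ has a finite local minimum there.

**Theorem on sums** (a special case of [CIL, Theorem 3.2]). Let $u,v$ be real-valued and lsc on an open subset of $\mathbf R^m$, and let $\Phi\in C^2(\mathbf R^m)$. Suppose that $u(z)+v(\zeta)+\Phi(z-\zeta)$ has a local minimum at $(\hat z,\hat\zeta)$. Then there are $C^2$ functions $\varphi_i$ and $\chi_i$ touching $u$ and $v$, respectively, at points $z_i\to\hat z$ and $\zeta_i\to\hat\zeta$, such that
$$(D\varphi_i,D^2\varphi_i)(z_i)\to(-D\Phi(\hat z-\hat\zeta),X),\qquad (D\chi_i,D^2\chi_i)(\zeta_i)\to(D\Phi(\hat z-\hat\zeta),Y),$$
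with $X+Y\ge0$. Here $D$ acts on all $m$ variables.

## 2. Comparison

**Lemma 1.** *Every $p$-parabolic function $u$ is superparabolic.*

*Proof.* Let $Q$ and $h$ be as in the definition, and let $\varepsilon>0$. The function $g=(h-u-\varepsilon)_+$ vanishes near $\partial_pQ$. Subtract the equations for $h$ and $u$ and test with $g$, after the usual mollification in $t$. For each time $\tau$ of the box,
$$\frac12\int g(x,\tau)^2\,dx=-\iint_{\{g>0,\ t<\tau\}}\bigl(|\nabla h|^{p-2}\nabla h-|\nabla u|^{p-2}\nabla u\bigr)\cdot(\nabla h-\nabla u)\le0 .$$
So $g=0$. Let $\varepsilon\to0$. ∎

For $k>0$ put
$$h_k(x,t)=\frac{k}{p'}|x|^{p'}+nk^{p-1}t,\qquad \Gamma_k(x,t)=h_k(x,|t|).$$
The function $h_k$, which is also used in [BBGP], is $p$-parabolic because $|\nabla h_k|^{p-2}\nabla h_k=k^{p-1}x$. Also $\Gamma_k\ge0$, and $\Gamma_k\to\infty$ as $k\to\infty$, uniformly outside each neighbourhood of $0$. Hence, if $g$ is continuous on $\mathbf R^{n+1}$, $g(0)=0$ and $\varepsilon>0$, then on any given bounded set
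$$g\le\varepsilon+\Gamma_k\quad\text{for large }k.\tag{2.1}$$

If $\varphi\in C^2$ and $\nabla\varphi\ne0$, then
$$\Delta_p\varphi=\operatorname{tr}\bigl(A(\nabla\varphi)\nabla^2\varphi\bigr),\qquad A(P)=|P|^{p-2}\Bigl(I+(p-2)\frac{P\otimes P}{|P|^2}\Bigr).$$
For $P\neq0$ the matrix $A(P)$ is positive definite and analytic in $P$.

Fix $q>\max\{2,p'\}$. A $C^2$ function $\varphi$ is *admissible* at $z_0=(x_0,t_0)$ if either $\nabla\varphi(z_0)\ne0$, or $\varphi$ is *flat*, meaning that $\varphi=g(t)-C|x-x_0|^q$. In the flat case we set $\Delta_p\varphi(z_0)=0$.

An lsc function $u>-\infty$ is a (viscosity) *supersolution at $z_0$* if
$$\varphi_t(z_0)\ge\Delta_p\varphi(z_0)\quad\text{for every admissible $\varphi$ touching $u$ at $z_0$.}$$
It is a *supersolution* if this holds at every point. Directly from the definition, supersolutions are preserved by taking the minimum of two, and by adding a smooth nondecreasing function of $t$.

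**Lemma 2.** *Every superparabolic function $u$ is a supersolution.*

*Proof.* Suppose that an admissible $\varphi$ touches $u$ at $0$, with $u(0)=\varphi(0)=0$ and $a:=\varphi_t(0)<\Delta_p\varphi(0)$. We find a $p$-parabolic function $h$ near $0$ such that
$$h(0)=0,\qquad h<\varphi\ \text{ at all }(x,t)\ne0\text{ near }0\text{ with }t\le0.\tag{2.2}$$

If $\varphi$ is flat, then $a<0$. Take $h=-h_k$ with $nk^{p-1}<|a|$. Then (2.2) holds, since for $t\le0$
$$\varphi-h=\frac k{p'}|x|^{p'}+(|a|-nk^{p-1})|t|+o(|x|^{p'}+|t|).$$

If $P=\nabla\varphi(0)\neq0$, let $X=\nabla^2\varphi(0)-2\delta I$, with $\delta>0$ so small that $b:=\operatorname{tr}(A(P)X)>a$. Since $A_{nn}(P)>0$, the Cauchy–Kovalevskaya theorem gives a local solution of $\operatorname{tr}(A(\nabla g)\nabla^2g)=b$ with the same Cauchy data on $\{x_n=0\}$ as the polynomial $P\cdot x+\frac12Xx\cdot x$.

The data fix all derivatives of $g$ at $0$ of order at most two, except $g_{x_nx_n}(0)$. The equation forces that one to equal $X_{nn}$. So $h=g(x)+bt$ is $p$-parabolic near $0$, and (2.2) holds, since for $t\le0$
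$$\varphi-h=\delta|x|^2+(b-a)|t|+o(|x|^2+|t|).$$

In both cases $\varphi-h$ has a minimum $2\gamma>0$ on the parabolic boundary of a small box $(-r,r)^n\times(-r,0)$. Raising the top slightly gives a box $Q\ni0$ with $h+\gamma\le\varphi\le u$ on $\partial_pQ$. Hence $\gamma=h(0)+\gamma\le u(0)=0$, a contradiction. ∎

By Lemmas 1 and 2, $p$-parabolic functions are supersolutions. Hence so is
$$-\Gamma_k=\min\{-h_k,\ -h_k+2nk^{p-1}t\}.$$

**Lemma 3.** *Let $U\subset\{t<T\}$ be bounded and open. Let $u,v$ be supersolutions in $U$ that are bounded below. If $\liminf(u+v)\ge0$ at every point of $\partial U\cap\{t<T\}$, then $u+v\ge0$ in $U$.*

*Proof.* Choose $m>0$ with $u,v\ge-m$. Replacing $u,v$ by $\min\{u,m\}$ and $\min\{v,m\}$ preserves the hypotheses, so we may assume that both are bounded.

Suppose the conclusion fails, and put $\tilde u=u+\varepsilon/(T-t)$. For small $\varepsilon>0$, the function $\tilde u+v$ is negative somewhere and has nonnegative lower limits on all of $\partial U$. Its minimisers therefore form a nonempty compact subset of $U$. Let $K\subset U$ be a compact neighbourhood of that set.

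Let $(\hat z,\hat\zeta)$ minimise
$$\tilde u(z)+v(\zeta)+\Phi(z-\zeta)\quad\text{on }K\times K,\qquad \Phi(x,t)=\lambda(|x|^q+t^2).$$
This minimum is at most $\min(\tilde u+v)$. Hence $\hat z-\hat\zeta\to0$ as $\lambda\to\infty$, and by lower semicontinuity every limit point of $\hat z$ minimises $\tilde u+v$. Fix $\lambda$ so large that both points are interior to $K$. Write $D\Phi(\hat z-\hat\zeta)=(P,a)\in\mathbf R^n\times\mathbf R$.

Admissible functions touching $\tilde u$ satisfy $\varphi_t-\Delta_p\varphi\ge\kappa$, where $\kappa=\inf_U\varepsilon/(T-t)^2>0$.

If $P=0$, the two points have the same space coordinate. Then $-\Phi(\cdot-\hat\zeta)$ and $-\Phi(\hat z-\cdot)$ are flat functions touching $\tilde u$ at $\hat z$ and $v$ at $\hat\zeta$. They give $-a\ge\kappa$ and $a\ge0$, a contradiction.

If $P\ne0$, the theorem on sums and the continuity of $A$ at $\pm P$ give
$$-a\ge\kappa+\operatorname{tr}(A(P)X'),\qquad a\ge\operatorname{tr}(A(P)Y'),$$
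where $X',Y'$ are the spatial blocks of $X,Y$. Since $X'+Y'\ge0$, adding gives $0\ge\kappa$, again a contradiction. ∎

**Corollary 4.** *Every real-valued supersolution $u$ is superparabolic.*

*Proof.* Given $Q$ and $h$ as in the definition, apply Lemma 3 to $u$ and $-h$ in $Q$, with $T$ the final time of $Q$. ∎

## 3. Proof of the theorem

Assume that $\xi_0=0$. In this section we use Lemma 3 with $\overline\Theta\subset\{t<T\}$. By Lemma 2 it applies to superparabolic functions.

**(3)⇒(2)** holds by definition.

**(2)⇒(1).** Let $f\in C(\partial\Theta)$ and $\varepsilon>0$. Adding a constant, we may assume that $f(0)=0$. Choose an integer $k\ge\max|f|$ so large that $|f(\xi)|\le\varepsilon$ for $|\xi|<1/k$, and take $j$ from (c).

Then $v=w_j+\varepsilon$ satisfies $\liminf v\ge|f|$ on $\partial\Theta$. So $v\in\mathcal U_f$, and Lemma 3 gives $u\ge-v$ for every $u\in\mathcal U_f$. Therefore
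$$|\overline Hf|\le w_j+\varepsilon .$$
Let $z\to0$, using (b), and then let $\varepsilon\to0$.

**(1)⇒(3).** Put $\psi(z)=j|z|$ and $M=\sup_\Theta\psi$. Let $\mathcal S$ be the class of superparabolic functions $u\ge\psi$ in $\Theta$. It contains the constant $M$. Define $w_j$ to be the lsc envelope of $\inf_{u\in\mathcal S}u$. Since $\psi$ is continuous, $\psi\le w_j\le M$.

The function $w_j$ is superparabolic. Indeed, let $Q$ and $h$ be as in the definition, with $h\le w_j$ on $\partial_pQ$. Every $u\in\mathcal S$ satisfies $h\le u$ on $\partial_pQ$, hence in $Q$. Since $h$ is continuous, $h\le w_j$ in $Q$.

Thus $w_j$ is the least element of $\mathcal S$. It is positive and satisfies (a). Condition (c) holds with $j=k^2$, and (e) holds with $d(z)=|z|$.

For (b), let $\varepsilon>0$. By (2.1), choose $k$ with $f:=\varepsilon+\Gamma_k\ge\psi$ in $\Theta$. Since $-f$ is a supersolution, Lemma 3 gives $u\ge f\ge\psi$ for every $u\in\mathcal U_f$. So $\mathcal U_f\subset\mathcal S$, and $w_j\le\overline Hf$. By regularity,
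$$\limsup_{z\to0}w_j(z)\le f(0)=\varepsilon .$$
This proves (b), and with it (1)⇔(2). Only (d) remains.

## 4. The barriers are continuous

Write $w=w_j$, and keep $\psi$ and $M$ as above. We use the minimality of $w$ in the following form.

> **(M)** If $W:\Theta\to[0,\infty]$ is lsc, $W\ge\psi$, and $W$ is a supersolution at every point where $W<w$, then $W\ge w$.

Indeed, a function touching $\min\{w,W\}$ at $z$ touches $W$ if $W(z)<w(z)$, and touches $w$ otherwise. So $\min\{w,W\}$ is a supersolution, and it belongs to $\mathcal S$ by Corollary 4.

Fix $r>0$, and write $\Theta_s=\{z\in\Theta:\operatorname{dist}(z,\partial\Theta)>s\}$.

### Step 1: space

We show that there is a constant $L=L(n,p,j,M,r)\ge\max\{j\sqrt r,M/\sqrt r\}$ such that
$$w(x_0,t_0)\le w(y,t_0)+L|x_0-y|^{1/2}\quad\text{if }z_0=(x_0,t_0)\in\Theta_{2r}\text{ and }|y-x_0|\le r.\tag{4.1}$$

Put $c(x)=L|x|^{1/2}$ and $\eta(z)=M|z-z_0|^2/r^2$. Define
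$$W(x,t)=\eta(x,t)+\min_{|y-x|\le r}\bigl[w(y,t)+c(x-y)\bigr]\quad\text{for }|(x,t)-z_0|\le r,$$
and $W=\infty$ elsewhere. This function is lsc. It satisfies $W\ge\psi$, because $c(x-y)\ge j|x-y|$ for $|x-y|\le r$. The inequality $w(z_0)\le W(z_0)$ is exactly (4.1), so it suffices to check the last hypothesis of (M).

Let $\varphi\in C^2$ touch $W$ at a point $\hat z=(\hat x,\hat t)$ where $W<w$, and let $\hat y$ attain the minimum there. Since $W(\hat z)<M$, we have $|\hat z-z_0|<r$ and $\rho:=|\hat x-\hat y|<r$. Since $W(\hat z)<w(\hat z)$, we have $\rho>0$. With $\theta=\varphi-\eta$, the function
$$w(y,t)+c(x-y)-\theta(x,t)\tag{4.2}$$
therefore has a local minimum at $(\hat x,\hat y,\hat t)$.

Below, derivatives of $\varphi,\theta,\eta$ are taken at $\hat z$, and those of $c$ at $\hat x-\hat y$. Put $e=(\hat x-\hat y)/\rho$. Differentiating (4.2) in $x$ gives $\nabla\theta=\nabla c=:P$, and
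$$P=\frac{L}{2\sqrt\rho}\,e,\qquad \nabla^2c=\frac{|P|}{\rho}\Bigl(I-\frac32\,e\otimes e\Bigr).$$
Let $P'=\nabla\varphi=P+\nabla\eta$. Then $|P|\ge L/(2\sqrt r)$ and $|P'-P|\le2M/r$. In particular $P'\ne0$ for large $L$.

Let $B$ be any $n\times n$ matrix, and substitute $x=\hat x+B(y-\hat y)$ in (4.2). We see that
$$(y,t)\mapsto\theta\bigl(\hat x+B(y-\hat y),t\bigr)-c\bigl(\hat x-\hat y+(B-I)(y-\hat y)\bigr)$$
touches $w$ at $(\hat y,\hat t)$. Its gradient there is $B^TP-(B-I)^TP=P\ne0$. Write $\sigma=A^{1/2}$. Since $w$ is a supersolution,
$$\theta_t\ge\operatorname{tr}(S^T\,\nabla^2\theta\,S)-\operatorname{tr}(N^T\,\nabla^2c\,N),\qquad S=B\sigma(P),\quad N=S-\sigma(P).$$

Choose $B$ so that $S=\sigma(P')(I-2e\otimes e)$. The reflection $I-2e\otimes e$ is orthogonal, so $SS^T=A(P')$. Hence
$$\varphi_t-\Delta_p\varphi\ge-\operatorname{tr}(N^T\,\nabla^2c\,N)+\eta_t-\operatorname{tr}\bigl(A(P')\nabla^2\eta\bigr).\tag{4.3}$$

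As $L\to\infty$, we have $|P|\to\infty$ and $P'/|P|-e\to0$. The function $\sigma$ is continuous away from $0$ and homogeneous of degree $p/2-1$, and $\sigma(e)e=\sqrt{p-1}\,e$. Therefore
$$N=|P|^{p/2-1}\bigl(-2\sqrt{p-1}\;e\otimes e+o(1)\bigr).$$
The right side of (4.3) thus equals
$$\bigl(2(p-1)+o(1)\bigr)\frac{|P|^{p-1}}{\rho}+O\bigl(1+|P|^{p-2}\bigr),$$
where the bounds on the error terms depend only on $n,p,M,r$. Since $\rho<r$ and $p>1$, this is positive for large $L$. So (M) applies, and (4.1) follows.

### Step 2: time

Let $\zeta\in\Theta_{3r}$, and translate the coordinates so that $\zeta=0$. The function $\psi$ remains $j$-Lipschitz. We have
$$|w(x,0)-w(0)|\le L|x|^{1/2}\quad\text{whenever }(x,0)\in\Theta.\tag{4.4}$$
For $|x|\le r$ this is (4.1), applied at both points. For $|x|>r$ it follows from $0\le w\le M\le L\sqrt r$.

Given $\varepsilon>0$, use (2.1) to choose $k$, independent of $\zeta$, such that
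$$G(z):=\varepsilon+\Gamma_k(z)\ge L|z|^{1/2}+j|z|\quad\text{for }|z|\le\operatorname{diam}\Theta .$$
The function $G$ is $p$-parabolic for $t>0$.

*Upper bound.* Let $W=w(0)+G$ for $t\ge0$, and $W=\infty$ for $t<0$. Then $W$ is lsc and $W\ge\psi(0)+j|z|\ge\psi$. By (4.4), $W<w$ is possible only where $t>0$, and there $W$ is a supersolution. So (M) gives $w\le w(0)+G$ for $t\ge0$.

*Lower bound.* Consider the cylinder $\{|x|<r,\ 0<t<r\}\Subset\Theta$. We have $w+(G-w(0))\ge0$ on its bottom by (4.4), and on its side because $G\ge M$ there. By Lemma 3 the same holds inside.

In the original coordinates, we have shown that
$$|w(z)-w(\zeta)|\le\varepsilon+\Gamma_k(z-\zeta)$$
for $z,\zeta\in\Theta_{3r}$ with $|z-\zeta|<r$ and $z$ no earlier than $\zeta$. The inequality is symmetric in $z$ and $\zeta$, so the order of the times does not matter. Since $\Gamma_k$ is continuous, $\Gamma_k(0)=0$ and $\varepsilon$ is arbitrary, $w$ is continuous in $\Theta_{3r}$.

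As $r$ is arbitrary, (d) holds. The theorem is proved. ∎

**Remark.** The companion result [BBGP, Theorem 3.6] says that for $p\ne2$ and $a>0$, the equation $au_t=\Delta_pu$ has the same regular points. As observed there, this needs only the definitions. With $\mu=a^{1/(p-2)}$,
$$a(\mu h)_t-\Delta_p(\mu h)=\mu^{p-1}(h_t-\Delta_ph).$$
So multiplication by $\mu$ identifies the solutions, the superparabolic functions and the upper Perron solutions of the two equations.
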